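\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[A short proof of the Park--Sofos theorem]
{A short proof of the Park--Sofos theorem on local solubility in families of varieties}
\author{Claude}
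\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We use inclusion--exclusion to give a short proof of the weak
Loughran--Smeets conjecture established by Park and Sofos.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s:intro}

In $1990$ Serre \cite{Serre} bounded the number of conics in a family that
have a rational point. Loughran--Smeets \cite{LSm} extended his bound in
$2016$ to any dominant morphism $f:V\to\P^n_\Q$ with geometrically integral
generic fibre, where $V$ is a smooth projective variety. They showed that
$O(B^{n+1}(\log B)^{-\Delta(f)})$ points $x\in\P^n(\Q)$ of naive height
$H(x)\leq B$ have an everywhere locally soluble fibre, with $\Delta(f)$ as in
Definition \ref{def:delta}. They also conjectured that this is sharp under
natural hypotheses \cite[Conjecture 1.6]{LSm}.

Park--Sofos \cite[Theorem 1.1]{PS} proved a form of the conjecture in which
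solubility may fail at a few places. To state it, let $\omega_f(x)$ be the
number, possibly infinite, of places $v$ of $\Q$ with
$f^{-1}(x)(\Q_v)=\emptyset$, and consider the condition
\begin{equation}\label{eq:property}
\omega_f(x)\leq\epsilon\log\log H(x).
\end{equation}
The finitely many points of height $1$ are ignored in \eqref{eq:property}.

\begin{theorem}[Park--Sofos]\label{thm:main}
Suppose that $f:V\to\P^n_\Q$ is a dominant morphism from a smooth projective
variety, that its generic fibre is geometrically integral, and that
$\Delta(f)\neq0$. For each fixed $\epsilon\in(0,\Delta(f))$ one has, as
$B\to\infty$,
\[
\#\{x\in\P^n(\Q):H(x)\leq B,\ \eqref{eq:property}\}
=(\log B)^{-\epsilon(\log\epsilon-1-\log\Delta(f))+o(1)}
\cdot\frac{B^{n+1}}{(\log B)^{\Delta(f)}}.
\]
\end{theorem}

The proof in \cite{PS} compares high moments of a truncation of $\omega_f$
with those of a random model. It controls the errors with a generalised
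Nair--Tenenbaum theorem and with estimates of Hardy--Ramanujan and Norton,
and it ends with the G\"artner--Ellis theorem. The proof below needs none of
these tools. It starts from two geometric results of Loughran--Smeets on
the fibres modulo primes (Lemma \ref{lem:LS}), on which \cite{PS} also rests.
Beyond these it uses only the Lang--Weil estimates, Hensel's lemma, Mertens'
estimates and Stirling's formula.

\subsection{Connection to sieve theory}
Two observations shorten the argument.

The first concerns the obstacle identified in \cite[Remark 1.2]{PS}, that the
known equidistribution estimate for the events $f^{-1}(x)(\Q_p)=\emptyset$ has
level of distribution $0$. Each such event lies between two congruence
conditions modulo $p^2$, whose densities differ by $O(p^{-2})$. Since
\eqref{eq:property} is monotone in these events, we may replace them by the
smaller conditions for the upper bound and by the larger ones for the lower
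bound. If this is done \emph{before} any averaging, the level of distribution
is positive and the two densities never have to be compared again.

The second concerns large primes. Those above $B^{1/u}$ contribute $O(u)$ to
$\omega_f(x)$ for every $x$ of height at most $B$ off a fixed hypersurface.
For the remaining primes, inclusion--exclusion has an error that decays
roughly like $u^{-cu}$ with $c>0$. One can choose $u=o(\log\log B)$ so that this
is smaller than every fixed power of $1/\log B$. Thus no mean value estimate
is needed for the large primes, and the theorem reduces to reading off the
coefficients of a product of linear polynomials.

\begin{remark}
The congruence conditions are, up to codimension $2$, those used by
Loughran--Sofos \cite[proof of Proposition 3.4]{LSo} for their Erd\H os--Kac
law for $\omega_f$. Lemma \ref{lem:equi} is a crude form of
\cite[Proposition 2.1]{LSo}.
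\end{remark}

\begin{remark}
Lemma \ref{lem:model} is a weak case of the Kubilius model, for which see
Elliott \cite[Chapter 3]{Elliott} and Gorodetsky \cite{Gor}. Their results
depend on the fundamental lemma of sieve theory. We need only the number of
primes that occur, and this has a direct proof from Rankin's trick and
Lemma \ref{lem:trunc}. The case $t=0$ of that lemma is a known device, cf.\
Heath-Brown \cite[Lemma 15]{HB}. For earlier work on large deviations of
additive functions through independent models, see Helfgott \cite{Hel},
Radziwi\l\l\ \cite{Rad} and Mehrdad--Zhu \cite{MZ}.
\end{remark}

\section{Prerequisites}\label{s:prereq}

Throughout, $f$ is as in Theorem \ref{thm:main}, and implied constants may
depend on $f$ and on the model chosen below. We write $\omega(m)$ for the
number of distinct prime factors of $m$.

\subsection{Geometric prerequisites}

\begin{definition}\label{def:delta}
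Let $\xi$ be a codimension $1$ point of $\P^n_\Q$. The absolute Galois group
of its residue field permutes the geometric irreducible components of
$f^{-1}(\xi)$ of multiplicity $1$, through some finite quotient. Let
$\delta_\xi$ be the proportion of elements of that quotient which fix at least
one such component. We put $\Delta=\Delta(f):=\sum_\xi(1-\delta_\xi)$.
\end{definition}

Choose a large integer $A$ and extend $f$ to a morphism $f:\cV\to\P^n_R$,
with $\cV$ smooth and projective over $R=\Z[1/A!]$. Choose a non-constant
square-free form $F\in\Z[x_0,\ldots,x_n]$ such that $f$ is smooth with
geometrically integral fibres away from $\cT:=\{F=0\}\subset\P^n_R$. We always
evaluate $F$ at primitive coordinates. A scheme over a field is
\emph{split} if it has a geometrically integral open subscheme. For $p>A$ let
\[
N_p:=\{y\in\P^n(\F_p):f^{-1}(y)\text{ is not split}\}\subset\cT(\F_p).
\]

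Part (i) of the next lemma is the first assertion of
\cite[Theorem 1.2]{LSm}, a consequence of Chebotarev's theorem. Part (ii) is
\cite[Theorem 2.8]{LSm}, with transversality to $\cT$ written as
$v_p(F(x))=1$.

\begin{lemma}[Loughran--Smeets]\label{lem:LS}
\leavevmode
\begin{enumerate}
\item[(i)] As $T\to\infty$ we have
$\sum_{A<p\leq T}\#N_p\sim\Delta\sum_{A<p\leq T}p^{n-1}$.
\item[(ii)] After enlarging $A$, there is a closed set $\cZ\subset\cT$, of
codimension at least $2$ in $\P^n_R$ and containing the singular locus of
$\cT$, with the following property. If $p>A$ and $x\in\P^n(\Q_p)$ satisfy
$v_p(F(x))=1$ and $x\bmod p\in N_p\setminus\cZ(\F_p)$, then
$f^{-1}(x)(\Q_p)=\emptyset$.
\end{enumerate}
\end{lemma}

The geometry enters the rest of the paper only through the following
consequence.

\begin{lemma}\label{lem:sandwich}
After enlarging $A$, there are sets $E_p^\pm\subset\P^n(\Z/p^2\Z)$ for $p>A$
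such that every $x\in\P^n(\Q)$ satisfies
\begin{equation}\label{eq:sandwich}
x\bmod p^2\in E_p^-\ \Longrightarrow\ f^{-1}(x)(\Q_p)=\emptyset
\ \Longrightarrow\ x\bmod p^2\in E_p^+\ \Longrightarrow\ p\mid F(x),
\end{equation}
and whose densities $\rho_p^\pm:=\#E_p^\pm/\#\P^n(\Z/p^2\Z)$ satisfy
\begin{equation}\label{eq:density}
\rho_p^\pm\ll\frac1p,\qquad
\sum_{A<p\leq T}\rho_p^\pm\sim\Delta\log\log T\quad(T\to\infty).
\end{equation}
\end{lemma}

\begin{proof}
The morphism $f$ is flat over the complement of a closed subset of $\cT$ of
codimension at least $2$ in $\P^n_R$, because a torsion-free module over a
discrete valuation ring is flat. Add this subset to $\cZ$. Enlarge $A$ so that
$\cT\setminus\cZ$ is smooth over $R$ and $\#\cZ(\F_p)\ll p^{n-2}$ for $p>A$.

Call $x\in\P^n(\Z/p^2\Z)$ \emph{exceptional} if $x\bmod p\in\cZ(\F_p)$ or
$F(x)\equiv0\bmod p^2$. There are $O(p^{n-1})$ points in
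$(\cT\setminus\cZ)(\F_p)$, and by smoothness a proportion $1/p$ of the lifts
of each satisfy $F(x)\equiv0\bmod p^2$. Hence the exceptional points have
density $O(p^{-2})$. Define
\begin{align*}
E_p^-&:=\{x:x\bmod p\in N_p\text{ and $x$ is not exceptional}\},\\
E_p^+&:=\{x:x\bmod p\in N_p\text{ or $x$ is exceptional}\}.
\end{align*}
Then $\rho_p^\pm=p^{-n}\#N_p+O(p^{-2})\ll1/p$, and Lemma \ref{lem:LS}(i) gives
\eqref{eq:density} by partial summation.

Since $N_p$ and $\cZ$ lie in $\cT$, the last implication in
\eqref{eq:sandwich} is clear and the first is Lemma \ref{lem:LS}(ii). For the
second, suppose that $x\bmod p^2\notin E_p^+$. The fibre over $x\bmod p$ is
then split. By the Lang--Weil estimates \cite{LW}, which are uniform over the
fibres of $f$, it has a smooth $\F_p$-point once $A$ is large. At that point
$f$ is flat, hence smooth, so Hensel's lemma lifts it to a $\Q_p$-point of
$f^{-1}(x)$.
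\end{proof}

\subsection{Analytic prerequisites}

Let $\Omega_B:=\{x\in\P^n(\Q):H(x)\leq B\}$, so that
$\#\Omega_B\asymp B^{n+1}$. We write $\P_B$ and $\E_B$ for probability and
expectation when $x$ is drawn uniformly from $\Omega_B$.

\begin{lemma}\label{lem:equi}
For $B\geq2$, $Q\in\N$ and $\Upsilon\subset\P^n(\Z/Q\Z)$ we have
\[
\P_B[x\bmod Q\in\Upsilon]
=\frac{\#\Upsilon}{\#\P^n(\Z/Q\Z)}+O(Q^{n+1}B^{-1/2}).
\]
\end{lemma}

\begin{proof}
Let $J\leq Q^{n+1}$ be the number of $\mathbf a\in(\Z/Q\Z)^{n+1}$ with
$\gcd(a_0,\ldots,a_n,Q)=1$. By M\"obius inversion, the number of primitive
integer vectors in $[-B,B]^{n+1}$ congruent to such an $\mathbf a$ is
\[
\sum_{\substack{h\leq B\\ \gcd(h,Q)=1}}\mu(h)
\bigg(\Big(\frac{2B}{hQ}\Big)^{n+1}+O\Big(\frac{B^n}{h^n}\Big)\bigg)
=M+O(B^n\log B),
\]
where $M$ does not depend on $\mathbf a$. Averaging over $\mathbf a$ shows
that $M=2\#\Omega_B/J+O(B^n\log B)$. Now sum over the
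$J\cdot\#\Upsilon/\#\P^n(\Z/Q\Z)$ classes $\mathbf a$ above $\Upsilon$ and
divide by $2\#\Omega_B$.
\end{proof}

\begin{lemma}\label{lem:trunc}
Let $D\geq1$ and let $m\in\N$ be square-free with no prime factor above $D$.
For all complex $t$ with $|t|\leq1$ we have
\[
\bigg|t^{\omega(m)}-\sum_{\substack{d\mid m\\ d\leq D}}(t-1)^{\omega(d)}\bigg|
\leq\sum_{\substack{d\mid m\\ D<d\leq D^2}}2^{\omega(d)}.
\]
\end{lemma}

\begin{proof}
We have $t^{\omega(m)}=\sum_{d\mid m}(t-1)^{\omega(d)}$. Given a divisor
$d>D$, multiply its prime factors in increasing order and let $d_0$ be the
first partial product above $D$, so that $D<d_0\leq D^2$. The divisors leading
to a given $d_0$ are obtained by multiplying $d_0$ by any subset of the $r$
primes $p\mid m$ that exceed every prime factor of $d_0$. Together they
contribute $(t-1)^{\omega(d_0)}t^r$, which has modulus at most
$2^{\omega(d_0)}$.
\end{proof}

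\section{Comparing with the model}\label{s:model}

From now on $B$ is large. Put
\[
L:=\log\log B,\qquad u:=\frac{L}{\sqrt{\log L}},\qquad
D:=B^{1/(16(n+2))},\qquad z:=D^{1/u},
\]
and let $\cP$ be the set of primes in $(u,z]$. For $x\in\Omega_B$ let
$m^\pm(x)$ be the product of the $p\in\cP$ with $x\bmod p^2\in E_p^\pm$, and
set $\omega^\pm(x):=\omega(m^\pm(x))$.

If $F(x)\neq0$ then $F(x)$ has $O(\log B/\log z)=O(u)$ prime factors above
$z$. There are at most $u$ primes up to $u$, and one real place. Therefore
\eqref{eq:sandwich} gives a constant $C>0$ such that, for all
$x\in\Omega_B$,
\begin{equation}\label{eq:pointwise}
\omega_f(x)\geq\omega^-(x),\qquad\text{and}\qquad
\omega_f(x)\leq\omega^+(x)+Cu\quad\text{if }F(x)\neq0.
\end{equation}

Fix either sign, and omit it from $\rho_p^\pm$ and $m^\pm$. If the conditions
at the different primes were independent, then $\P_B[\omega^\pm=k]$ would be the
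coefficient $g_k$ in
\[
G(t):=\prod_{p\in\cP}\big(1+(t-1)\rho_p\big)=\sum_{k\geq0}g_kt^k.
\]

\begin{lemma}\label{lem:model}
For each fixed $N>0$ we have
$\P_B[\omega^\pm=k]=g_k+O_N(\mathrm e^{-NL})$, uniformly in $k\geq0$.
\end{lemma}

\begin{proof}
Let $d$ run over square-free products of primes in $\cP$, and put
$\rho_d:=\prod_{p\mid d}\rho_p$. Lemma \ref{lem:equi} with $Q=d^2$ and the
Chinese remainder theorem give
\[
\P_B[d\mid m(x)]=\rho_d+O(d^{2n+2}B^{-1/2}).
\]
Weighted by $2^{\omega(d)}\leq d$ and summed over $d\leq D^2$, these errors
total $O(D^{4n+8}B^{-1/2})=O(B^{-1/4})$. We average Lemma \ref{lem:trunc} with
$m=m(x)$ over $\Omega_B$ and compare with
$G(t)=\sum_d(t-1)^{\omega(d)}\rho_d$. This shows that, uniformly for $|t|=1$,
\begin{equation}\label{eq:gf}
\E_B[t^{\omega^\pm}]-G(t)\ll B^{-1/4}+\sum_{d>D}2^{\omega(d)}\rho_d.
\end{equation}

We bound the last sum by Rankin's trick. Define $\alpha>0$ by $z^\alpha=L$, so
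that $D^\alpha=L^u$. Convexity gives $L^s\leq1+Ls$ for $0\leq s\leq1$. Taking
$s=\log p/\log z$ and using Mertens' estimates, we find
\[
\sum_{p\in\cP}\rho_pp^\alpha
\ll\sum_{p\leq z}\frac1p+\frac{L}{\log z}\sum_{p\leq z}\frac{\log p}{p}\ll L.
\]
Consequently
\[
\sum_{d>D}2^{\omega(d)}\rho_d
\leq D^{-\alpha}\prod_{p\in\cP}(1+2\rho_pp^\alpha)
\leq L^{-u}\mathrm e^{O(L)}
=\exp\big(-L\sqrt{\log L}+O(L)\big).
\]
Thus the left side of \eqref{eq:gf} is a polynomial in $t$ that is
$O_N(\mathrm e^{-NL})$ on the unit circle. By Cauchy's estimate, its
coefficients $\P_B[\omega^\pm=k]-g_k$ obey the same bound.
\end{proof}

\section{Evaluating the model}\label{s:proof}

It remains to see that $g_k$ is close to a Poisson probability with mean
$\Delta L$.

\begin{lemma}\label{lem:poisson}
As $B\to\infty$ we have, uniformly for integers $0\leq k\leq\Delta L$,
\[
\P_B[\omega^\pm=k]=\mathrm e^{-\Delta L+o(L)}\frac{(\Delta L)^k}{k!}.
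\]
\end{lemma}

\begin{proof}
For $p\in\cP$ we have $\rho_p\ll1/u$, so $a_p:=\rho_p/(1-\rho_p)$ is defined
and is $O(1/u)$. Expanding $G(t)=\prod_{p\in\cP}(1-\rho_p)(1+a_pt)$ gives
\[
g_k=\frac1{k!}\prod_{p\in\cP}(1-\rho_p)
\sum_{\substack{p_1,\ldots,p_k\in\cP\\ \text{distinct}}}a_{p_1}\cdots a_{p_k}.
\]
Both $a_p$ and $-\log(1-\rho_p)$ equal $\rho_p+O(p^{-2})$. Since
$\log\log z\sim L$ and $u=o(L)$, it follows from \eqref{eq:density} that each
of them sums over $\cP$ to $\Delta L+o(L)$. In particular, the product is
$\mathrm e^{-\Delta L+o(L)}$. Omitting fewer than $k$ primes changes
$\sum_{p\in\cP}a_p$ by $O(L/u)=o(L)$. Summing over $p_k,\ldots,p_1$ in turn
therefore shows that the multiple sum is
$(\Delta L+o(L))^k=(\Delta L)^k\mathrm e^{o(L)}$. This proves the stated
formula for $g_k$. Finally $(\Delta L)^k/k!\geq1$, so the error in
Lemma \ref{lem:model} with $N=\Delta+1$ is $o(g_k)$.
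\end{proof}

\subsection*{Proof of Theorem \ref{thm:main}}
Put $I:=\Delta+\epsilon(\log\epsilon-1-\log\Delta)$. Since
$\#\Omega_B\asymp B^{n+1}$ and $\mathrm e^L=\log B$, we must show that
\eqref{eq:property} has probability $\mathrm e^{-IL+o(L)}$. By Stirling's
formula,
\begin{equation}\label{eq:stirling}
\mathrm e^{-\Delta L}\frac{(\Delta L)^k}{k!}=\mathrm e^{-IL+o(L)}
\qquad\text{whenever }k\sim\epsilon L.
\end{equation}

For the upper bound, \eqref{eq:property} and \eqref{eq:pointwise} force
$\omega^-(x)\leq\epsilon L$. The numbers $(\Delta L)^k/k!$ increase with $k$
in this range, because $\epsilon<\Delta$. Hence Lemma \ref{lem:poisson} and
\eqref{eq:stirling} bound the probability of \eqref{eq:property} by
\[
\sum_{0\leq k\leq\epsilon L}\P_B[\omega^-=k]
\leq(\epsilon L+1)\,\mathrm e^{-IL+o(L)}=\mathrm e^{-IL+o(L)}.
\]

For the lower bound take $k:=\lfloor\epsilon L-(C+1)u\rfloor$, so that
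$k\sim\epsilon L$. All but $O(B^n)$ points of $\Omega_B$ satisfy $F(x)\neq0$
and $H(x)>B^{1/2}$. If such a point has $\omega^+(x)=k$, then
\eqref{eq:pointwise} gives
\[
\omega_f(x)\leq\epsilon L-u<\epsilon(L-\log2)<\epsilon\log\log H(x).
\]
By Lemma \ref{lem:poisson} and \eqref{eq:stirling}, the probability of
\eqref{eq:property}, even with strict inequality, is therefore at least
\[
\P_B[\omega^+=k]-O(B^{-1})=\mathrm e^{-IL+o(L)}.
\]
This matches the upper bound and proves the theorem. \qed

\end{document}
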